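# Completeness vs. Closed Geodesics on Lorentzian Solvmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact Lorentzian manifold need not have a closed geodesic, but the known examples are geodesically incomplete. Allout and Chaib have asked whether completeness forces a closed geodesic. We prove that it does for every left invariant Lorentzian metric on a compact quotient of a completely solvable Lie group, in every dimension. Completeness of the lightlike geodesics is enough. In contrast, we give a complete metric of index two with no closed geodesic on a manifold of this class. The method comes from Gornet's study of the marked length spectrum of nilmanifolds.

*Keywords:* closed geodesics, geodesic completeness, Lorentzian manifolds, solvable Lie groups.

## Section 1: Introduction

A *closed geodesic* of a semi-Riemannian manifold is a nonconstant periodic geodesic. The manifold is *complete* if all of its geodesics are defined on $\mathbf R$, and *lightlike complete* if all of its lightlike geodesics are. A metric is *Lorentzian* if it has index one.

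Every compact Riemannian manifold has a closed geodesic. In Lorentzian geometry, Tipler [T] found closed timelike geodesics under a causality hypothesis. Galloway [Ga] and Suhr [Su] treated surfaces, allowing a lightlike geodesic to return with rescaled velocity. Flores, Javaloyes and Piccione [FJP] obtained closed geodesics from Killing fields, and Montenegro and Ovando [MO] studied quotients of oscillator groups.

The general existence question (see [BM]) was answered negatively by Allout, Belkacem and Zeghib [ABZ], using left invariant metrics on compact quotients of Lie groups. Their examples are incomplete. Allout and Chaib [AC] then found a complete example in higher signature and posed the following.

**Problem ([AC], Problem 1.2).** *Does every compact, geodesically complete Lorentzian manifold have a closed geodesic?*

The closest earlier result is due to Allout [A, Theorem 1.15], who proved that the answer is yes for locally symmetric manifolds. We settle the problem for solvmanifolds of completely solvable type, with no hypothesis on the curvature, the dimension or the lattice.

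**Main Theorem 3.2.1.** *Let $G$ be a simply connected, completely solvable Lie group with a cocompact, discrete subgroup $\Gamma$ and a left invariant Lorentzian metric $g$. If $(\Gamma\backslash G,g)$ is lightlike complete, then it has a closed geodesic.*

**Main Example.** *Example I below is a six-dimensional manifold of this class with a complete metric of index two and no closed geodesic.*

The Main Theorem does not solve the Problem in full. The proof uses both the group structure and the fact that the adjoint representation has real eigenvalues. We propose the following next step.

**Conjecture.** *The Main Theorem holds for every Lie group.*

Our starting point is an idea of Gornet [Gt, §3], who extended a result of Eberlein [E]. On a three-step nilpotent group, a geodesic through the identity that is translated by $\gamma$ is orthogonal to $[\log\gamma,\mathfrak g]$. If this space contains the center, the geodesic is horizontal over the quotient by the center. Conversely, conjugating $\gamma$ closes up the horizontal lift of a closed geodesic of the quotient.

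We apply this idea with a minimal rational abelian ideal in place of the center. It produces a closed geodesic in all cases but one. In that case the group is metabelian, and the ideal is degenerate along a weight line. A degree argument then produces an incomplete lightlike geodesic.

Section 2 fixes notation and Section 3 contains the proof. Sections 4 and 5 show that neither the signature hypothesis nor the completeness hypothesis can be dropped.

**Table I: Compact Completely Solvable Solvmanifolds**

| | Dimension | Index | Lightlike complete | Closed geodesic |
|---|---|---|---|---|
| Main Theorem | any | 1 | Yes | Yes |
| Example I | 6 | 2 | Yes | No |
| Example II | 3 | 1 | No | No |

**Remark.** The phenomena in Examples I and II were first exhibited in [AC] and [ABZ], respectively. The examples are included to show that the Main Theorem is sharp within its class.

## Section 2: Background and Notation

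### Section 2.1: Definitions

Let $G$ be a simply connected Lie group with Lie algebra $\mathfrak g$. A left invariant metric $g$ is given by a nondegenerate symmetric form $\langle\ ,\ \rangle$ on $\mathfrak g$. Write $q(Y)=\langle Y,Y\rangle$. The Koszul formula gives
$$\langle\nabla_YY,U\rangle=\langle[U,Y],Y\rangle,\qquad U,Y\in\mathfrak g.\tag{1}$$

Let $\Gamma\subset G$ be cocompact and discrete. An element $\gamma$ *translates* a geodesic $\sigma$ of $G$ if $\gamma\sigma(s)=\sigma(s+\ell)$ for some $\ell>0$ and all $s$. The closed geodesics of $\Gamma\backslash G$ are the projections of the nonconstant geodesics translated by elements of $\Gamma$.

**2.1.1 Notation.** For $X\in\mathfrak g$, let $O_X=\mathrm{Ad}(G)X$. Its tangent space at $Y$ is $[\mathfrak g,Y]$. Let $\mathfrak d=[\mathfrak g,\mathfrak g]$. A *character* is a linear form on $\mathfrak g$ that vanishes on $\mathfrak d$. Characters are constant on each $O_X$.

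If the metric is Lorentzian and $N\ne0$ is lightlike, then $q$ is positive semidefinite on $N^\perp$, with kernel $\mathbf RN$.

### Section 2.2: Solvmanifolds

A solvable group $G$ is *completely solvable* if every $\mathrm{ad}\,X$ has real eigenvalues. From now on $G$ has this property. We use the following standard facts (see [Ra] and [W]).

**(S1)** The exponential map is a diffeomorphism. Every ideal belongs to a complete flag of ideals.

**(S2)** In a subquotient of the adjoint representation, a vector or subspace fixed by $\exp U$ is fixed by $\exp(\mathbf RU)$. A vector or subspace fixed by $\Gamma$ is fixed by $G$.

**(S3)** The group $D=\exp\mathfrak d$ is nilpotent, and $\Gamma\cap D$ is cocompact in it. The rational span $\mathfrak d_{\mathbf Q}$ of $\log(\Gamma\cap D)$ is a rational form of $\mathfrak d$. The set $\log(\Gamma\cap D)$ generates a $\Gamma$-invariant lattice of $\mathfrak d$, and it contains a positive multiple of each element of $\mathfrak d_{\mathbf Q}$.

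Since $G=\mathcal K\Gamma$ with $\mathcal K$ compact, we also have:

**(S4)** In a representation of $G$, suppose the $\Gamma$-orbit of a vector is closed and discrete. Then its $G$-orbit is closed, and its stabilizer in $\Gamma$ is cocompact in its stabilizer in $G$. In particular, $O_X$ is closed for $X\in\log\Gamma$.

**(S5)** Given finitely many nonzero characters, there is an $X\in\log\Gamma$ at which none of them vanishes. Indeed, $\log\Gamma$ projects to a subgroup that spans $\mathfrak g/\mathfrak d$.

## Section 3: Completeness vs. Closed Geodesics in Lorentzian Signature

Throughout this section, $g$ is a left invariant Lorentzian metric on $G$.

### §3.1 Preliminaries

Gornet's orthogonality relation [Gt, Theorem 3.1.1] is a necessary condition for a geodesic to be translated. For one-parameter subgroups it is also sufficient. The next lemma combines this with the usual criterion for homogeneous geodesics [KV].

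**3.1.1 Lemma.** *Let $0\neq X\in\log\Gamma$. Suppose $Y\in O_X$ is a critical point of $q|_{O_X}$, that is, $\langle[\mathfrak g,Y],Y\rangle=0$. Then $\Gamma\backslash G$ has a closed geodesic.*

*Proof.* Write $Y=\mathrm{Ad}(a^{-1})X$. By (1), the curve $a\exp(sY)=\exp(sX)a$ is a geodesic. It is translated by $\exp X$. ∎

The following is a lightlike version of the lifting argument in [Gt, Lemma 3.2.7]. Conjugation along the fiber now supplies a Lagrange multiplier.

**3.1.2 Lemma.** *Let $N\ne0$ be a lightlike vector with $[Y,N]=\lambda(Y)N$ for all $Y\in\mathfrak g$, and put $\omega=\langle N,\cdot\rangle$. Let $X\in\log\Gamma$ satisfy $\lambda(X)\ne0$, and suppose $O_X$ meets $\ker\omega$.*

*(i) The function $q$ attains its minimum on $O_X\cap\ker\omega$, say at $Y$.*

*(ii) If $\langle Y,\cdot\rangle=c\,\omega$ on $[\mathfrak g,Y]$ for some $c\in\mathbf R$, then $\Gamma\backslash G$ has a closed geodesic. This is the case whenever $\omega([\mathfrak g,Y])\ne0$.*

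*Proof.* For $Y'\in O_X$ we have $\mathrm{Ad}(\exp sN)Y'=Y'-s\lambda(X)N$. Hence $O_X$ is invariant under translation by $\mathbf RN$. So is the closed set $O_X\cap\ker\omega$. As $q$ descends to a positive definite form on $\ker\omega/\mathbf RN$, part (i) follows.

The tangent spaces of $O_X$ at $Y$ and at $Y-cN$ coincide. So the hypothesis of (ii) says that $Y-cN$ is critical, and (3.1.1) applies. The last assertion is the Lagrange multiplier rule. ∎

### §3.2 Main Theorem

**3.2.1 Main Theorem.** *If $(\Gamma\backslash G,g)$ is lightlike complete, then it has a closed geodesic.*

The proof rests on two results. The first does not involve completeness, and the second does not involve $\Gamma$.

**3.2.2 Theorem.** *Suppose $(\Gamma\backslash G,g)$ has no closed geodesic. Then $\mathfrak g=\mathfrak a\oplus\mathfrak d$, where $\mathfrak a$ and $\mathfrak d$ are abelian subalgebras. Moreover, $\mathfrak d$ has a basis $e_1,\dots,e_m$, $m\ge2$, with $[t,e_j]=\lambda_j(t)e_j$ for $t\in\mathfrak a$, such that:*

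*(i) the $\lambda_j$ span $\mathfrak a^*$ and $\sum_j\lambda_j=0$;*

*(ii) $e_1$ is orthogonal to $\mathfrak d$, and in particular is lightlike;*

*(iii) there is no relation $\sum_{j\ge2}c_j\lambda_j=0$ with all $c_j>0$.*

**3.2.3 Theorem.** *If $\mathfrak g$ and its metric have the form described in Theorem 3.2.2, then there is a nonzero lightlike $X\in\mathfrak g$ with $\nabla_XX=-\rho X$ for some $\rho>0$.*

We first deduce the Main Theorem from these.

*Proof of Main Theorem 3.2.1.* Suppose there is no closed geodesic, and take $X$ as in (3.2.3). Then
$$s\longmapsto\exp\bigl(-\rho^{-1}\log(1-\rho s)\,X\bigr),\qquad s<1/\rho,$$
is a lightlike geodesic of $G$. It leaves every compact set as $s\to1/\rho$. So $G$, and with it $\Gamma\backslash G$, is not lightlike complete. ∎

This way of detecting incompleteness is familiar from [GL] and [BrM]. Theorem 3.2.2 also has the following immediate consequence.

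**3.2.4 Corollary.** *If $[G,G]$ is not abelian, then every left invariant Lorentzian metric on $\Gamma\backslash G$ has a closed geodesic, whether or not it is complete.*

### §3.3 Solvmanifolds without Closed Geodesics

In this subsection we prove Theorem 3.2.2. Assume that $\Gamma\backslash G$ has no closed geodesic. By (3.1.1),

$(*)$ $\quad q$ has no critical point on $O_X$ for any nonzero $X\in\log\Gamma$.

*The center of $G$ is trivial.* By (S2), the center is the stabilizer of $(X_1,\dots,X_p)\in\mathfrak g^p$, where the elements $\exp X_i$ generate $\Gamma$. By (S4), it meets $\Gamma$ in a cocompact subgroup. A nonzero central $X\in\log\Gamma$ has $O_X=\{X\}$, which contradicts $(*)$. So the center is trivial, and in particular $\mathfrak d\ne0$.

Let $\mathfrak z_{\mathbf Q}$ be a minimal nonzero $\Gamma$-invariant subspace of the center of $\mathfrak d_{\mathbf Q}$. Its real span $\mathfrak z$ is an ideal, by (S2). The group $\Gamma$ acts on $\mathfrak z_{\mathbf Q}$ irreducibly and through an abelian quotient. The operators therefore generate a number field $K$ over which $\mathfrak z_{\mathbf Q}$ is one-dimensional. Their eigenvalues are real, so $K$ is totally real.

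The embeddings of $K$ give a basis $e_1,\dots,e_m$ of $\mathfrak z$. By (S2), $[Y,e_j]=\lambda_j(Y)e_j$ for characters $\lambda_j$. We record three properties.

- A nonzero vector of $\mathfrak z_{\mathbf Q}$ has all of its coordinates nonzero.
- Every $\lambda_j$ is nonzero, since the center is trivial.
- We have $\sum\lambda_j=0$, since $\Gamma$ preserves a lattice of $\mathfrak z$. Hence $m\ge2$.

**3.3.1 Lemma.** *After renumbering, $e_1$ is orthogonal to $\mathfrak z$.*

*Proof.* Suppose $q$ is positive definite on $\mathfrak z$. Then it attains a minimum on the closed orbit of any nonzero $v\in\mathfrak z\cap\log\Gamma$, contrary to $(*)$.

Suppose $\mathfrak z$ is nondegenerate and indefinite, so that $\mathfrak z^\perp$ is positive definite. By (S5), choose $X\in\log\Gamma$ with all $\lambda_j(X)\ne0$. Conjugation by $\exp\mathfrak z$ shows that $O_X$ is invariant under translation by $\mathfrak z$. Thus $O_X=(O_X\cap\mathfrak z^\perp)+\mathfrak z$. A minimum point of $q$ on $O_X\cap\mathfrak z^\perp$ is then critical on $O_X$, contrary to $(*)$.

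Hence $\mathfrak z$ is degenerate. Its radical is spanned by a lightlike vector $N=\sum N_je_j$. Suppose two coordinates, say $N_1$ and $N_2$, are nonzero. Rational vectors are dense, so there is a $v\in\mathfrak z\cap\log\Gamma$ with $v_1N_1>0>v_2N_2$. Every point of $O_v$ satisfies the same two inequalities.

A point of $O_v$ at which $q$ is bounded has the form $sN+w$ with $w$ bounded. The two inequalities bound $s$ from below and from above. So $q$ attains a minimum on $O_v$, again contrary to $(*)$. Therefore $N$ is a multiple of a single $e_j$. ∎

Put $N=e_1$ and $\omega=\langle N,\cdot\rangle$.

**3.3.2 Lemma.** *The form $\omega$ vanishes on $\mathfrak d$.*

*Proof.* Suppose not. Then $\ker\omega$ is not an ideal. So the largest ideal $\mathfrak i$ contained in $\ker\omega$ has codimension at least two in $\mathfrak g$.

By (S1), choose ideals $\mathfrak i\subset\mathfrak b\subset\mathfrak c$, each of codimension one in the next. By maximality of $\mathfrak i$, there is a $B\in\mathfrak b$ with $\omega(B)=1$. Choose $C\in\mathfrak c\setminus\mathfrak b$ with $\omega(C)=0$. Modulo $\mathfrak i$,
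$$[Y,B]=\chi(Y)B,\qquad[Y,C]=\psi(Y)C+\beta(Y)B .$$
Here $\chi$ and $\psi$ are characters. The linear form $\beta$ is nonzero, because $\mathfrak i+\mathbf RC$ is not an ideal.

Let $(W,\varphi)=(B,\chi)$ if $\chi\ne0$, and let $(W,\varphi)=(C,\beta)$ if $\chi=0$. In both cases $[W,[W,\mathfrak g]]\subset\mathfrak i$, so
$$\omega\bigl(\mathrm{Ad}(\exp sW)Y\bigr)=\omega(Y)-s\varphi(Y).\tag{2}$$

**Case 1:** $\chi\ne0$ or $\psi=0$.

Then $\varphi$ is a nonzero character. Choose $X\in\log\Gamma$ with $\lambda_1(X)\varphi(X)\ne0$. By (2), $O_X$ meets $\ker\omega$, and $\omega([\mathfrak g,Y])\ne0$ for all $Y\in O_X$. Lemma 3.1.2 gives a closed geodesic.

**Case 2:** $\chi=0$ and $\psi\ne0$.

Choose $X\in\log\Gamma$ with $\lambda_1(X)\psi(X)\ne0$. The Jacobi identity gives
$$\beta([U,Y])=\psi(Y)\beta(U)-\psi(U)\beta(Y).\tag{3}$$
So $\beta$ does not vanish identically on $O_X$, and by (2) the orbit meets $\ker\omega$. Let $Y$ be the minimum point given by (3.1.2). If $\omega([\mathfrak g,Y])\ne0$, we obtain a closed geodesic. So assume $\omega([\mathfrak g,Y])=0$. In particular $\beta(Y)=0$.

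By (2), the curve $\mathrm{Ad}(\exp sC)Y$ lies in $\ker\omega$. Minimality gives $\langle Y,[C,Y]\rangle=0$.

Now let $\beta(U)\ne0$ and put $Y_s=\mathrm{Ad}(\exp sU)Y$. Then $\omega(Y_s)=O(s^2)$, while $\beta(Y_s)$ has a simple zero at $s=0$ by (3). Hence $f(s)=\omega(Y_s)/\beta(Y_s)$ is smooth near $0$, with $f(0)=0$. By (2), the curve $\mathrm{Ad}(\exp f(s)C)Y_s$ lies in $\ker\omega$. Its initial velocity is $[U,Y]+f'(0)[C,Y]$, so minimality gives $\langle Y,[U,Y]\rangle=0$.

Such vectors $U$ span $\mathfrak g$. Thus $Y$ is critical on $O_X$, contrary to $(*)$. ∎

**3.3.3 Lemma.** *We have $\mathfrak d=\mathfrak z$.*

*Proof.* By (3.3.2), $q$ is positive semidefinite on $\mathfrak d$, with kernel $\mathbf RN$. Suppose there is a $v\in\mathfrak d_{\mathbf Q}\setminus\mathfrak z$. Let $H\subset G$ be the stabilizer of its class $\bar v\in\mathfrak d/\mathfrak z$. By (S2), $H$ is the exponential of its Lie algebra. By (S3) and (S4), $\Gamma\cap H$ is cocompact in $H$.

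The group $H$ acts on $v+\mathfrak z$ by affine maps with commuting linear parts. The translations among these maps are the translations by the linear subspace
$$\mathfrak t=\{[U,v]:\ U\in\mathrm{Lie}(H),\ \lambda_j(U)=0\text{ for all }j\}.$$
We claim that, after changing $v$ within $v+\mathfrak z_{\mathbf Q}$,
$$\mathrm{Ad}(H)v=v+\mathfrak t.\tag{4}$$

If $\Gamma\cap H$ acts trivially on $\mathfrak z$, then so does $H$, and (4) is clear. Otherwise some $\gamma\in\Gamma\cap H$ has linear part $\varepsilon\in K$ with $\varepsilon\ne1$. Since $\varepsilon-1$ is invertible, $\gamma$ has a rational fixed point in $v+\mathfrak z$. Take this point as $v$.

If $h\in H$ sends $v$ to $v+b$, then $\gamma h\gamma^{-1}h^{-1}$ acts as translation by $(\varepsilon-1)b$. So $(\varepsilon-1)b\in\mathfrak t$. The subspace $\mathfrak t$ is $\varepsilon$-invariant, hence $b\in\mathfrak t$. This proves (4).

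Rescale $v$ so that $v\in\log\Gamma$. Let $Y_n=\mathrm{Ad}(k_n\gamma_n)v$ be a minimizing sequence for $q$ on $O_v$, with $k_n\in\mathcal K$ and $\gamma_n\in\Gamma$. The $Y_n$ are bounded modulo $\mathbf RN\subset\mathfrak z$. So the lattice vectors $\mathrm{Ad}(\gamma_n)\bar v$ are bounded, and we may assume they are all equal. By (4),
$$Y_n=\mathrm{Ad}(k_n\gamma_1)(v+z_n),\qquad z_n\in\mathfrak t .$$

As $\mathbf RN$ is an ideal, the $z_n$ are bounded modulo $\mathbf RN$. If $N\notin\mathfrak t$, they are bounded. If $N\in\mathfrak t$, we make them bounded by adding multiples of $N$, which keeps $Y_n$ in $O_v$ and does not change $q(Y_n)$. A subsequence now converges to a minimum point of $q$ on $O_v$, contrary to $(*)$. ∎

*Proof of Theorem 3.2.2.* Choose $X$ with all $\lambda_j(X)\ne0$, and let $\mathfrak a=\ker\mathrm{ad}\,X$. By (3.3.3), $\mathfrak a$ is a subalgebra complementary to $\mathfrak d=\mathfrak z$, so it is abelian. An element of $\mathfrak a$ killed by every $\lambda_j$ is central, hence zero. This gives (i), and (ii) is Lemma 3.3.1.

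Suppose (iii) fails, and let $0\ne v\in\mathfrak z\cap\log\Gamma$. The points of $O_v$ are the vectors $\sum_je^{\lambda_j(t)}v_je_j$ with $t\in\mathfrak a$, and every $v_j$ is nonzero. A bound on $q$ bounds $\lambda_2(t),\dots,\lambda_m(t)$ from above. The positive relation then bounds them from below, and by (i) the vector $t$ is bounded. So $q$ attains a minimum on $O_v$, contrary to $(*)$. ∎

### §3.4 An Incomplete Lightlike Geodesic

In this subsection we prove Theorem 3.2.3. As before, $N=e_1$ and $\omega=\langle N,\cdot\rangle$. Since $\omega$ vanishes on $\mathfrak d$, its restriction $u$ to $\mathfrak a$ is nonzero. Put $\mathfrak a_0=\ker u$ and $\nu_j=\lambda_j-\lambda_1$.

**3.4.1 Lemma.** *After replacing $N$ by $-N$ if necessary, there are a possibly empty set $S\subset\{2,\dots,m\}$ and numbers $\kappa>0$ and $w_j>0$, $j\in S$, with the following properties. The $\nu_j$, $j\in S$, are linearly independent on $\mathfrak a_0$, and*
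$$\lambda_1=\kappa u-\sum_{j\in S}w_j\nu_j,\qquad w:=\sum_{j\in S}w_j<2.\tag{5}$$

*Proof.* Put $\mu_j=\lambda_1+2\nu_j$ for $j=1,\dots,m$, so that $\mu_1=\lambda_1$. Consider the polyhedral cone
$$\mathcal C=\Bigl\{\alpha\in\mathbf R^m:\ \alpha_j\ge0,\ \ \sum_j\alpha_j\mu_j=0\text{ on }\mathfrak a_0\Bigr\}.$$
For $\alpha\in\mathcal C$, define $\kappa(\alpha)$ by $\sum\alpha_j\mu_j=\kappa(\alpha)u$.

By (3.2.2)(i), the vector $\alpha^0=(m+1,1,\dots,1)$ lies in $\mathcal C$ and has $\kappa(\alpha^0)=0$. The $\mu_j$ span $\mathfrak a^*$. Write $u$ as a combination of them, and add a large multiple of $\alpha^0$ to the coefficients. This gives an element of $\mathcal C$ with $\kappa\neq0$. Hence $\kappa\ne0$ on some extreme ray.

We claim that some extreme ray has both $\kappa\ne0$ and $\alpha_1>0$. If not, there is an extreme vector $\beta^0$ with $\beta^0_1=0$. For small $\epsilon>0$, decompose $\alpha^0-\epsilon\beta^0\in\mathcal C$ into extreme vectors. Collecting terms gives $\alpha^0=\alpha'+\beta$, where $\alpha'$ is a sum of extreme vectors with positive first coordinate, and where $0\ne\beta\in\mathcal C$ has $\beta_1=0$.

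By assumption $\kappa(\alpha')=0$, so $\kappa(\beta)=0$. That is, $\sum_{j\ge2}\beta_j(2\lambda_j-\lambda_1)=0$. Substituting $\lambda_1=-\sum_{j\ge2}\lambda_j$ gives
$$\sum_{j\ge2}\Bigl(2\beta_j+\sum_i\beta_i\Bigr)\lambda_j=0 .$$
This contradicts (3.2.2)(iii) and proves the claim.

Take such an extreme vector $\alpha$, normalized by $\sum\alpha_j=1$, and let $\{1\}\cup S$ be its support. Choose the sign of $N$ so that $\kappa=\kappa(\alpha)>0$. Then (5) holds with $w_j=2\alpha_j$.

Since $\alpha$ is extreme, every linear relation among the $\mu_j|_{\mathfrak a_0}$, $j\in\{1\}\cup S$, is a multiple of $\alpha$. A relation among the $\nu_j|_{\mathfrak a_0}$, $j\in S$, would give such a relation with coefficient sum zero. It is therefore trivial. ∎

*Proof of Theorem 3.2.3.* We construct a family of lightlike vectors that satisfy all but $|S|$ of the required equations. We then solve the remaining ones by a degree argument.

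**Step 1: A family of lightlike vectors.**

Let $\mathfrak a_1=\{Y\in\mathfrak a_0:\nu_j(Y)=0\text{ for }j\in S\}$. By (3.4.1), we may choose $Y_i\in\mathfrak a_0$, $i\in S$, and $t_*\in\mathfrak a$ such that for $j\in S$
$$\nu_j(Y_i)=\delta_{ij},\qquad \nu_j(t_*)=0,\qquad u(t_*)=1.$$
By (5), $\lambda_1(Y_i)=-w_i$. Also, for $j\in\{1\}\cup S$, the form $\lambda_j$ vanishes on $\mathfrak a_1$ and equals $\kappa$ at $t_*$.

The space $E=\mathfrak a_0\oplus\mathrm{span}(e_2,\dots,e_m)$ is a complement of $\mathbf RN$ in $N^\perp$, so it is positive definite. Let $L\perp E$ be the lightlike vector with $\omega(L)=1$. For $V\in E$, the vector
$$X=L+V-\tfrac12|V|^2N$$
is lightlike, and $\omega(X)=1$. Write
$$X=t+\sum_jx_je_j\quad(t\in\mathfrak a),\qquad P_j=\langle X,e_j\rangle .$$
Then $u(t)=P_1=1$, and $\langle X,Y\rangle=\langle V,Y\rangle$ for $Y\in E$.

For $r\in\mathbf R^S$, put $r_j^\pm=\max(\pm r_j,0)$. We determine $V=V(r)$ by the conditions
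$$P_j=r_j^+,\quad \nu_j(t)=-r_j^-\quad(j\in S),\qquad P_l=0\quad(l\notin\{1\}\cup S),\qquad\langle X,\mathfrak a_1\rangle=0 .$$
(This encoding of a complementarity condition is the normal map of [Ro].)

These are $\dim E$ affine conditions on $V$. A solution of the associated homogeneous system lies in $\mathfrak a_1\oplus\mathrm{span}(e_2,\dots,e_m)$ and is orthogonal to that space, so it is zero. Hence $V(r)$ is well defined and continuous, and $|V(r)|\to\infty$ as $|r|\to\infty$.

Set $\rho=\lambda_1(t)$. By (5),
$$\rho=\kappa+\sum_{j\in S}w_jr_j^-\ \ge\ \kappa>0.\tag{6}$$
By construction,
$$\lambda_j(t)P_j=\rho P_j\qquad\text{for }j=1,\dots,m.\tag{7}$$

**Step 2: The remaining equations.**

By (1), the equation $\nabla_XX=-\rho X$ says that $\langle[X,Y],X\rangle=\rho\langle X,Y\rangle$ for all $Y$. For $Y=e_j$ this is (7). For $Y\in\mathfrak a$ it says that
$$\Phi(Y):=\sum_j\lambda_j(Y)x_jP_j+\rho\langle X,Y\rangle=0 .$$
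The form $\Phi$ vanishes on $\mathfrak a_1$. By (7), $\Phi(t)=\rho\langle X,X\rangle=0$.

The space $\mathfrak a$ is spanned by $t$, $\mathfrak a_1$ and the $Y_i$. So it suffices to find a zero of the continuous map
$$F:\mathbf R^S\to\mathbf R^S,\qquad F_i(r)=\Phi(Y_i).$$
If $S$ is empty, we are done.

**Step 3: The degree of $F$.**

We claim that for large $|r|$ there is no $\tau\ge0$ with $F(r)=-\tau r$. Suppose this equation holds along a sequence with $|r|\to\infty$. Along the sequence $|V|\to\infty$, and
$$x_1=-\tfrac12|V|^2+O(1),\qquad\langle X,t_*\rangle=-\tfrac12|V|^2+O(|V|).$$
For $j\geq2$, both $x_j$ and $P_j$ are $O(|V|)$.

We have $t\equiv t_*-\sum_ir_i^-Y_i$ modulo $\mathfrak a_1$. Since $\Phi(t)=0$,
$$0\le\tau\sum_i(r_i^-)^2=\sum_ir_i^-F_i(r)=\Phi(t_*)=\kappa\sum_jx_jP_j+\rho\langle X,t_*\rangle .$$
The right side is $O(|V|^2)-\rho\bigl(\tfrac12|V|^2+O(|V|)\bigr)$. Hence $\rho$ is bounded, and by (6) so are the $r_i^-$.

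It follows that $\langle X,t\rangle=-\frac12|V|^2+O(|V|)$. The identity
$$0=\langle X,X\rangle=\langle X,t\rangle+x_1+\sum_{j\in S}x_jP_j$$
then gives $\sum_{j\in S}x_jP_j=|V|^2+O(|V|)$.

Now let $Y_0=\sum_iY_i$. We have $\lambda_1(Y_0)=-w$, and $\lambda_j(Y_0)=1-w$ for $j\in S$. Therefore
$$\sum_iF_i(r)=-wx_1+(1-w)\sum_{j\in S}x_jP_j+\rho\langle V,Y_0\rangle=\Bigl(1-\frac w2\Bigr)|V|^2+O(|V|).$$
As $w<2$, this is eventually positive. On the other hand, the $r_i^-$ are bounded and $|r|\to\infty$, so $\sum_ir_i\to+\infty$. Thus $\sum_iF_i(r)=-\tau\sum_ir_i$ is eventually nonpositive. This contradiction proves the claim.

On a large sphere, the linear homotopy from $F$ to the identity therefore avoids $0$. So $F$ has degree one there, and it has a zero inside the sphere. The corresponding $X$ satisfies $\nabla_XX=-\rho X$, with $\rho>0$ by (6). ∎

## Section 4: Lorentzian Signature vs. Index Two

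### Example I

Let $G=\mathbf R^2\ltimes\mathbf R^4$, where $(y,u)\in\mathbf R^2$ acts by $\mathrm{diag}(e^y,e^{-y},e^u,e^{-u})$. This group is completely solvable.

Embed $\mathbf Z[\sqrt2,\sqrt3]$ as a lattice in $\mathbf R^4$, using the sign choices $(+,+)$, $(-,-)$, $(+,-)$, $(-,+)$ for $(\sqrt2,\sqrt3)$. Put $A=\log(3+2\sqrt2)$ and $B=\log(2+\sqrt3)$. The unit $(3+2\sqrt2)^a(2+\sqrt3)^b$ acts on this lattice as the element
$$(y,u)=(aA+bB,\ aA-bB).$$
These elements form a lattice $\Lambda\subset\mathbf R^2$. Both $y$ and $u$ are injective on $\Lambda$, since $A/B$ is irrational.

Let $\Gamma=\Lambda\ltimes\mathbf Z[\sqrt2,\sqrt3]$, and define
$$g=dy^2-du^2+2e^{-y}dx_1\,du+e^{2y}dx_2^2+2\,dx_3\,dx_4 .$$
This metric is left invariant and has index two.

**4.1 Theorem.** *The manifold $(\Gamma\backslash G,g)$ is complete and has no closed geodesic.*

*Proof.* Along a geodesic $\sigma$, the quantities
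$$p=e^{-y}\dot u,\qquad\eta=e^{-y}\dot x_1-\dot u,\qquad e^{2y}\dot x_2,\qquad\dot x_3,\qquad\dot x_4$$
are constant. So is
$$g(\dot\sigma,\dot\sigma)=\dot y^2+(\dot u+\eta)^2+e^{2y}\dot x_2^2-\eta^2+2\dot x_3\dot x_4 .$$
Hence $\dot y$, $\dot u$ and $e^y\dot x_2$ are bounded. All coordinates and their derivatives are then bounded on bounded intervals, so $g$ is complete.

Suppose $(\tau,v)\in\Gamma$ translates $\sigma$.

**Case 1:** $\tau\ne0$. The function $\dot u$ is periodic, so $p=e^{-y(\tau)}p$. As $y(\tau)\ne0$, we get $p=0$. Then $u$ is constant, which contradicts $u(\tau)\ne0$.

**Case 2:** $\tau=0$. Now $u$ is periodic and $\dot u=pe^y$, so $p=0$. The equation for $y$ becomes $\ddot y=e^{2y}\dot x_2^2$. Since $y$ is periodic, both $y$ and $x_2$ are constant. So the second coordinate of the algebraic integer $v$ vanishes, and $v=0$. The functions $x_1,x_3,x_4$ are now affine and periodic. Thus $\sigma$ is constant. ∎

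## Section 5: Completeness and Previous Examples

### Example II

This example is of the kind constructed in [ABZ]. Let $G=\mathbf R\ltimes\mathbf R^2$, where $u$ acts by $\mathrm{diag}(e^u,e^{-u})$. With $A$ as above, let $\Gamma=A\mathbf Z\ltimes\mathbf Z[\sqrt2]$. Define the left invariant Lorentzian metric
$$g=2e^{-u}dx_1\,du+e^{2u}dx_2^2 .$$

**5.1 Proposition.** *The manifold $(\Gamma\backslash G,g)$ has no closed geodesic and is not lightlike complete.*

*Proof.* The quantity $p=e^{-u}\dot u$ is constant along geodesics. As in (4.1), a geodesic translated by $(\tau,v)\in\Gamma$ has $p=0$ and $\tau=0$. The equation for $u$ then reads $e^{-u}\ddot x_1=e^{2u}\dot x_2^2$. Since $\dot x_1$ is periodic, $\dot x_2=0$ and $\ddot x_1=0$. Hence $v=0$, and the geodesic is constant.

The curve $u=-\log(1-s)$, $x_1=x_2=0$, is an incomplete lightlike geodesic. It is the one given by Theorem 3.2.3, with $S$ empty. ∎
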